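# DEGRADED RELAY CHANNELS: EXACT DISPERSION VIA NULL CONTROLLABILITY

Claude

*Autonomous unpublished manuscript*

A source sends a message to a destination with the help of a relay, over the physically degraded Gaussian channel of Cover and El Gamal. When capacity requires the source and the relay to cooperate, both cuts of the network are critically loaded, and classical block Markov coding over $n$ channel uses falls short of $nC$ by about $n^{2/3}$ nats. We show that in this regime the largest code with error probability $\varepsilon$ has size
$$\log M^*(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+O(n^{1/3}\log^2n),$$
with or without feedback. The dispersion $V$ is explicit, and is strictly smaller than that of a point-to-point Gaussian channel of the same capacity. The dispersion is also found for a class of finite-alphabet channels. The code adapts the null controllability mechanism of many-server queues. A codebook layer of vanishing power acts as a singular control, which keeps the relay from falling behind and passes its fluctuations on to the destination at negligible cost.

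**1. Introduction.** Let $M^*(n,\varepsilon)$ be the largest number of messages that can be sent in $n$ uses of a channel with average error probability $\varepsilon$. For the standard point-to-point channels,
$$\log M^*(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n),\tag{1}$$
where $C$ is the capacity and $V$ is called the *dispersion* [8, 10]. Exact second-order results are now available for several single-hop networks, including the Gaussian multiple-access channel [13, 14, 15] and the Gaussian broadcast channel [16]. This paper treats the basic network with two hops, the degraded relay channel.

Its capacity was found by Cover and El Gamal [4]. Fong and Tan proved a strong converse [6]. Under expected power constraints, they also found the $\varepsilon$-capacity and gave second-order bounds whose orders in $n$ differ [5]. To our knowledge, even the order of the second term in (1) has remained open.

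The obstacle is that the relay must decode part of the message before it can help to send it. Suppose time is cut into $B$ equal blocks. Starting and stopping wastes a block, or order $n/B$ nats. Each block also needs a margin of order $\sqrt{n/B}$ so that the relay can decode it. The total loss $n/B+\sqrt{nB}$ is at least of order $n^{2/3}$ for every $B$. Our main result is that both losses can be removed, and that (1) holds with an explicit $V$.

The idea comes from Atar, Mandelbaum and Shaikhet [1]. In a queueing system with order $n$ servers, they interchange customers around a cycle of the class–station graph. This preserves the population of every class and every station, but changes the rates at which work is completed. An interchange of size between $\sqrt n$ and $n$ is invisible at the fluid scale, yet dominates the random fluctuations. Switching it on and off according to the state gives a singular control, which can keep all queues empty although the system is critically loaded. They call this *null controllability*.

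For the relay channel, the interchange is a change in the coupling of the two channel inputs that preserves their marginals. A weaker coupling raises the rate at which the relay learns the message, and lowers the rate at which the destination does. We add to the code a thin layer that repeats the previous block. While the relay has not decoded that block, it omits the layer from its own signal and receives it as extra redundancy. Once it has decoded, it transmits the layer coherently with the source. The relay can therefore operate the switch on its own, without feedback. In the Gaussian case the total energy of the layer is of order $n^{2/3}\log n$, which lies between $\sqrt n$ and $n$.

Under this control the relay decodes every block with almost no information to spare. A weighted sum of the information carried across the two cuts is unaffected by the interchange, to first order. That sum decides whether the destination succeeds, and its variance gives $V$. A deterministic use of the same interchange lets the blocks grow and then shrink gradually, which removes the cost of starting and stopping.

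Several other ingredients are known. Decoding at a random time at the relay is the principle of dynamic decode-and-forward [2]. Stopping when an information density crosses a threshold is taken from variable-length coding [11]. Small deterministic changes of input correlation are used in [13], and weighted sums of information densities give achievable dispersions for side-information problems in [9]. The converse combines the cut-set changes of measure of [5, 6] with a Brownian representation, a device used for feedback channels in [17].

The model and the results are stated in Section 2, which also describes the cases left open. Section 3 constructs and analyzes the code, and Section 4 proves the converse. The Appendix holds the remaining proofs.

NOTATION. Logarithms are natural, and $\Phi$ is the standard normal distribution function. We write
$$\ell=\log n,\qquad \Delta=n^{1/3}\ell^2 .$$
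The letter $K$ denotes constants that do not depend on $n$ and may change from line to line. Estimates are asserted for all large $n$.

**2. Setting and main results.**

2.1. *Channel model.* At time $t$ the source sends $X(t)$ and the relay sends $U(t)$. Given the message, the past and these inputs, the relay receives $Y_1(t)$ with density $W_1(\cdot|X(t))$. The destination then receives $Y_2(t)$ with density $W(\cdot|Y_1(t),U(t))$. Let $W_2(\cdot|x,u)$ be the resulting density of $Y_2$ given the inputs.

In the *finite model*, all alphabets are finite. In the *Gaussian model*,
$$Y_1=X+Z_1,\qquad Y_2=X+U+Z_2,$$
where $Z_1$ and $Z_2-Z_1$ are independent centered normal variables, $\operatorname{Var}Z_i=N_i$, and $0<N_1<N_2$. In this model, for given $P,Q>0$, every realization must satisfy
$$\sum_{t=1}^nX(t)^2\le nP,\qquad \sum_{t=1}^nU(t)^2\le nQ.\tag{2}$$

DEFINITION 2.1. In an $(n,M,\varepsilon)$-*code*, the message is uniform on $M$ values, $X(t)$ is a function of the message, and $U(t)$ is a function of $(Y_1(s))_{s<t}$. The destination estimates the message from $(Y_2(t))_{t\le n}$ and errs with probability at most $\varepsilon$. In a *feedback code*, $X(t)$ and $U(t)$ may in addition depend on $(Y_1(s),Y_2(s))_{s<t}$. The largest possible $M$ is denoted by $M^*(n,\varepsilon)$ and $M_f^*(n,\varepsilon)$, respectively.

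2.2. *Static problem and direction of control.* A law $\pi$ of $(X,U)$ induces densities $p_\pi(y_1|u)$ and $p_\pi(y_2)$. The information densities of the two cuts are
$$\imath_1^\pi=\log\frac{W_1(Y_1|X)}{p_\pi(Y_1|U)},\qquad \imath_2^\pi=\log\frac{W_2(Y_2|X,U)}{p_\pi(Y_2)}.$$
Their means under $\pi$ are $c_1(\pi)=I(X;Y_1|U)$ and $c_2(\pi)=I(X,U;Y_2)$. By [4],
$$C=\max_\pi\,\min\{c_1(\pi),c_2(\pi)\}.\tag{3}$$

In the Gaussian model the maximum is over centered normal laws with variances $P,Q$ and correlation $\rho\in[0,1]$. For these,
$$c_1=\frac12\log\Big(1+\frac{(1-\rho^2)P}{N_1}\Big),\qquad c_2=\frac12\log\Big(1+\frac{P+Q+2\rho\sqrt{PQ}}{N_2}\Big).$$
The optimal correlation is positive exactly when
$$\frac P{N_1}>\frac{P+Q}{N_2}.\tag{G}$$
It is then the unique $\rho_*\in(0,1)$ at which $c_1=c_2$. Write $\pi^*$ for the corresponding law.

For the finite model our hypothesis is the following.

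(F) The maximizer $\pi^*$ in (3) is unique and has full support, $c_1(\pi^*)=c_2(\pi^*)$, and $I(U;Y_1)>0$ under $\pi^*$.

Either hypothesis gives $C>0$. For $\theta$ near zero, define $\pi_\theta$ as follows. Under (G), replace $\rho_*$ by $\rho_*e^{-\theta}$. Under (F), let
$$\pi_\theta=e^{-\theta}\pi^*+(1-e^{-\theta})\,\pi_X^*\otimes\pi_U^* .$$
The marginals do not depend on $\theta$. In the finite model, $\pi_\theta-\pi^*$ is thus a sum of interchanges around cycles of the bipartite graph on the two input alphabets. We abbreviate $p_{\pi_\theta}$, $\imath_i^{\pi_\theta}$, $c_i(\pi_\theta)$ to $p_\theta$, $\imath_i^\theta$, $c_i(\theta)$.

LEMMA 2.1. *Assume (G) or (F).*

(i) *For $\theta^-<\theta^+$ near zero there is a Markov chain $X$–$U^-$–$U^+$ such that $(X,U^\pm)$ has law $\pi_{\theta^\pm}$. Under (G) it is jointly normal.*

(ii) *The functions $c_i$ are smooth near zero, and $g:=c_1'(0)>0\ge c_2'(0)$.*

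By (ii) there are unique weights $w_1\ge0$, $w_2>0$ with
$$w_1+w_2=1,\qquad w_1c_1'(0)+w_2c_2'(0)=0.\tag{4}$$
Define
$$J=w_1\imath_1^0+w_2\imath_2^0,\qquad v(x,u)=\operatorname{Var}(J\mid X=x,U=u),\qquad V=\mathbb E_{\pi^*}v(X,U).\tag{5}$$

In the Gaussian model, also put
$$\beta=\rho_*\sqrt{P/Q},\quad s_i=N_ie^{2C},\quad\alpha=1-e^{-2C},\quad G_1=X-\beta U,\quad G_2=X+U,$$
$$\xi_i=\frac{G_iZ_i}{s_i}-\frac\alpha2\Big(\frac{Z_i^2}{N_i}-1\Big),\qquad \xi=w_1\xi_1+w_2\xi_2 .$$

LEMMA 2.2. (i) *Under (F), $\mathbb E[J\mid X=x,U=u]=C$ for all $x,u$.*

(ii) *Under (G), $\mathbb E_{\pi^*}G_i^2=\alpha s_i$, and there are $a_1,a_2>0$ such that, for arbitrary inputs,*
$$\imath_i^0=C+\frac{G_i^2-\alpha s_i}{2s_i}+\xi_i,\tag{6}$$
$$J=C+a_1(X^2-P)+a_2(U^2-Q)+\xi.\tag{7}$$
*Moreover,*
$$V=\frac{1-e^{-4C}}2\left(1-\frac{2\beta N_1(N_2-N_1)}{(N_1+\beta N_2)^2}\right)>0.\tag{8}$$

Both lemmas are proved in the Appendix.

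2.3. *Main results.*

THEOREM 2.1. *Consider the Gaussian model under (G), and let $V$ be given by (8). For every $\varepsilon\in(0,1)$,*
$$\log M^*(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+O(n^{1/3}\log^2n).$$
*The same expansion holds for $\log M_f^*(n,\varepsilon)$.*

THEOREM 2.2. *Consider the finite model under (F), and let $V$ be given by (5). For every $\varepsilon\in(0,1)$, both $\log M^*(n,\varepsilon)$ and $\log M^*_f(n,\varepsilon)$ equal*
$$nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n).$$

Since $M^*\le M_f^*$, it suffices to bound $M^*$ from below and $M_f^*$ from above.

2.4. *Discussion.* The first factor in (8) is the dispersion of a point-to-point Gaussian channel of capacity $C$. The second is less than one, because the control averages two imperfectly correlated fluctuations. For example, let $P=Q=N_2=1$ and $N_1=1/4$. Then
$$\rho_*=\tfrac12,\qquad C=\log2,\qquad (w_1,w_2)=(\tfrac13,\tfrac23),\qquad V=\tfrac5{16},$$
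whereas the point-to-point dispersion is $15/32$.

Theorem 2.1 also applies to the nondegraded Gaussian relay channel with feedback. Let the noises at the relay and the destination be independent, with variances $N$ and $N_2$. Feedback gives the relay two noisy observations of each past $X(t)$. Take $Y_1$ to be their minimum-variance average. This yields our feedback model with $N_1=NN_2/(N+N_2)$, so the expansion holds whenever this $N_1$ satisfies (G).

When (G) fails, the capacity is that of the source–relay link alone. Away from the boundary case, the order of the second term then follows from a conventional code, given in the Appendix.

PROPOSITION 2.1. *If $P/N_1<(P+Q)/N_2$, then $\log M^*(n,\varepsilon)=nC+O(\sqrt n)$ for every $\varepsilon\in(0,1)$.*

We do not determine the coefficient of $\sqrt n$ in this regime, nor the order of the second term when $P/N_1=(P+Q)/N_2$. In both cases the optimal inputs are independent, so their coupling cannot be weakened.

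**3. The code and its analysis.** Fix $z_0<\infty$. The code has a parameter $z\in[-z_0,z_0]$, to be chosen at the end. All estimates are uniform in $z$ and in the slot index $b$. The constraints (2) are ignored until the last proof of this section.

*Slots and rates.* Let $B=2\lceil n^{1/3}\rceil$, $d_0=\lceil\ell^2\rceil$ and $B_0=B-d_0$. For $1\le b\le B$ put
$$d_b=d_0+\min(b,B+1-b),\qquad h_b=\ell/d_b .$$
Let $\chi=n/\sum_{b=1}^Bd_b^2$, so that $\chi\to3/2$. Divide $\{1,\dots,n\}$ into consecutive slots $T_1,\dots,T_B$ whose lengths satisfy $|D_b-\chi d_b^2|\le1$. Then
$$n^{-1/2}=o(h_b),\qquad h_b\le1/\ell,\qquad D_bh_b\sim\tfrac32\ell d_b\sim D_{b+1}h_{b+1},\tag{9}$$
$$\sum_bD_bh_b=O(B^2\ell),\qquad \sum_bD_bh_b^2=O(\Delta).\tag{10}$$
Set
$$\theta_b=\begin{cases}zn^{-1/2}+2h_b,&b\le B/2,\\ zn^{-1/2}-2h_b,&b>B/2,\end{cases}\qquad\quad\theta_b^\pm=\theta_b\pm h_b .$$

A message is a sequence $m=(m_1,\dots,m_B)$, where the block $m_b$ takes $M_b$ values. We let $M_b=\lceil e^{D_bc_1(\theta_b)}\rceil$ for $b\le B_0$, and $M_b=1$ for $b>B_0$. Write $k_b=\log M_b$ and $k=\sum_bk_b$.

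The symmetry $d_b=d_{B+1-b}$ gives $\sum_bD_b\theta_b=z\sqrt n+O(B)$. The last $d_0$ slots have total length $O(\ell^6)$. By Taylor's formula and (10),
$$k=nC+gz\sqrt n+O(\Delta).\tag{11}$$

*Codebook.* Write $m^b=(m_1,\dots,m_b)$, an empty sequence if $b\le0$. For $t\in T_b$, use the Markov chain of Lemma 2.1(i) with parameters $\theta_b^\pm$, and draw:

1. for each $m^{b-2}$, a symbol $U^+(t;m^{b-2})$ from the law of $U^+$;
2. for each $m^{b-1}$, a symbol $U^-(t;m^{b-1})$ from the law of $U^-$ given $U^+=U^+(t;m^{b-2})$;
3. for each $m^b$, a symbol $X(t;m^b)$ from the law of $X$ given $U^-=U^-(t;m^{b-1})$.

Every draw uses fresh randomness. The source sends $X(t;m^b)$.

*Relay.* For $b\le B_0$, the relay decodes $m_b$ during slot $b+1$. For $t\in T_{b+1}$, and for $t=\max T_b$, define
$$\Lambda_b(t;m^b)=\sum_{s\in T_b}\log\frac{W_1(Y_1(s)|X(s;m^b))}{p_{\theta_b^-}(Y_1(s)|U^-(s;m^{b-1}))}+\sum_{s\in T_{b+1},\,s\le t}\log\frac{p_{\theta_{b+1}^-}(Y_1(s)|U^-(s;m^b))}{p_{\theta_{b+1}^+}(Y_1(s)|U^+(s;m^{b-1}))}.$$
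Given its earlier estimates $\hat m^{b-1}$, the relay waits until the first time $\tau_b\in T_{b+1}$ at which some value $\hat m_b$ satisfies
$$\Lambda_b(\tau_b;\hat m^b)\ge k_b+3\ell,\tag{12}$$
and adopts such a value. If this never happens, it sets $\tau_b=\max T_{b+1}$ and guesses.

During slot $b+1$ the relay sends
$$U(t)=\begin{cases}U^+(t;\hat m^{b-1}),&t\le\tau_b,\\ U^-(t;\hat m^b),&t>\tau_b.\end{cases}\tag{13}$$
In slot 1 and after slot $B_0+1$ it has nothing to decode, and sends $U^-$ throughout. The event $\{t\le\tau_b\}$ is determined by $(Y_1(s))_{s<t}$, so the rule is causal. It is the counterpart of the switching rule in [1], equation (44).

*Destination.* A *schedule* specifies an initial segment of each slot during which $U^+$ is sent, with $U^-$ sent in the rest of the slot. For $t\in T_b$, put $\theta(t)=\theta_b^+$ or $\theta_b^-$ accordingly. A message and a schedule together determine both inputs, and hence the numbers
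$$I_b=\sum_{t\in T_b}\log\frac{W_2(Y_2(t)|X(t),U(t))}{p_{\theta(t)}(Y_2(t))}.$$
The destination does not know the relay's schedule. It accepts a message if, for some schedule,
$$\sum_{j\ge b+2}I_j\ \ge\ \sum_{j\ge b}k_j+(B-b+2)\ell\qquad\text{for all }1\le b\le B_0.\tag{14}$$
It outputs the accepted message if there is exactly one.

*The ideal system.* Fix the transmitted message $m$. Probabilities refer to the codebook and the noise. In the *ideal system*, the relay tests only the true prefix $m^b$ in (12), and always adopts it. We drive the actual and the ideal system by the same noise. From here on, all processes refer to the ideal system and the true message.

Let $\mathcal F_t$ be generated by the three symbols of message $m$ and the two outputs at times $s\le t$. Then $\theta(t)$ is $\mathcal F_{t-1}$-measurable, and
$$\text{given }\mathcal F_{t-1},\text{ the pair }(X(t),U(t))\text{ has law }\pi_{\theta(t)}.\tag{15}$$
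Let $j_i(t)$ be the value of $\imath_i^{\theta(t)}$ at time $t$, and put
$$\mathcal J=\sum_{t=1}^n\big(w_1j_1(t)+w_2j_2(t)\big).$$

The next result is the null controllability statement. The relay succeeds although its link is critically loaded, and only one scalar condition remains.

PROPOSITION 3.1. *Outside an event of probability $O(n^{-2})$, the following hold.*

(i) *The relay decodes every block correctly, and the actual and ideal systems coincide.*

(ii) *If $\mathcal J\ge k+\Delta$, the destination decodes correctly.*

PROOF. We proceed in five steps.

*Step* 1: *False decisions are rare.* Condition on the symbols of message $m$ and on all outputs. Consider a prefix $(m^{b-1},\tilde m_b)$ with $\tilde m_b\ne m_b$. Its symbols $X$ in $T_b$ and $U^-$ in $T_{b+1}$ are independent draws from their conditional laws. Each likelihood ratio in $\Lambda_b$ therefore has mean one; in the second sum this uses the Markov property in Lemma 2.1(i).

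Thus $e^{\Lambda_b(t)}$, computed for this prefix, is a nonnegative martingale of mean one. It reaches $e^{k_b+3\ell}$ with probability at most $e^{-k_b}n^{-3}$. Summing over $\tilde m_b$ and $b$ gives at most $Bn^{-3}$.

Next let $\tilde m$ first differ from $m$ in block $b$. All its symbols in slots $j\ge b+2$ are independent of the outputs. For each fixed schedule, $\exp\sum_{j\ge b+2}I_j$, computed for $\tilde m$, has mean one. There are at most $\exp\sum_{j\ge b}k_j$ such messages, and at most $n^{B-b-1}$ schedules on these slots. By Markov's inequality, the $b$th condition in (14) holds for one of these pairs with probability at most $n^{-3}$. So some false message is accepted with probability at most $Bn^{-3}$.

*Step* 2: *Fluctuations within a slot.* For $t\in T_b$, let $j^\pm(t)$ be $\imath_1^{\theta_b^\pm}$ evaluated at $(X(t),U^\pm(t),Y_1(t))$. By (15), Lemma A.1 and a union bound, outside an event of probability $O(n^{-3})$ we have, for all $b$ and $t$,
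$$\sum_{t\in T_b}j^\pm(t)=D_bc_1(\theta_b^\pm)+O(d_b\sqrt\ell),\qquad |j^\pm(t)|\le K\ell,\tag{16}$$
$$I_b=\sum_{t\in T_b}c_2(\theta(t))+O(d_b\sqrt\ell).\tag{17}$$
Here and below, $I_b$ is computed for the true message and schedule. By (9), $d_b\sqrt\ell=o(D_bh_b)$. The rest of the proof is deterministic, given (16), (17) and the absence of the events in Step 1.

*Step* 3: *The relay is on time and wastes little.* The terms of the second sum in $\Lambda_b$ equal $j^+-j^-$. Also, $k_b=D_bc_1(\theta_b)+O(1)$ for $b\le B_0$. By (9) and (16),
$$\Lambda_b(\max T_b)=k_b-(g+o(1))D_bh_b,\qquad \Lambda_b(\max T_{b+1})=k_b+(g+o(1))D_bh_b .$$
Since $\ell=o(D_bh_b)$, the level in (12) is crossed from below during slot $b+1$. With Step 1 and induction on $b$, this proves (i).

The overshoot is at most one increment, so $\Lambda_b(\tau_b)\le k_b+K\ell$. By (13), $j_1=j^+$ while the relay waits, and $j_1=j^-$ otherwise. Therefore
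$$\sum_{t=1}^nj_1(t)=\sum_{b\le B_0}\Lambda_b(\tau_b)+\sum_{b>B_0}\sum_{t\in T_b}j^-(t)\le k+KB\ell+K\ell^6\le k+\Delta.$$
Suppose from now on that $\mathcal J\ge k+\Delta$. Since $w_1+w_2=1$ and $w_2>0$, it follows that
$$\sum_{b=1}^BI_b=\sum_{t=1}^nj_2(t)\ge k+\Delta.\tag{18}$$

*Step* 4: *The relay first builds a lead and then gives it up.* For $b\le B/2$ and $t\in T_b$ we have $0<\theta(t)\le4h_b$. Since $c_2'(0)\le0$, (17) gives $I_b\le D_b(C+o(h_b))$. Meanwhile $k_b=D_b(C+(2g+o(1))h_b)$.

For $b>B/2$ we have $-4h_b\le\theta(t)<0$. Hence $I_b\ge D_b(C-o(h_b))$, while $k_b\le D_b(C-(2g+o(1))h_b)$. The last bound includes the case $k_b=0$. By (9),
$$k_b-I_b\ge g\ell d_b\quad(b\le B/2),\qquad\quad I_b-k_b\ge g\ell d_b\quad(b>B/2).\tag{19}$$

*Step* 5: *The true message is accepted.* Let $S_b=\sum_{j\ge b}(I_j-k_j)$. Since $I_b+I_{b+1}\le Kd_b^2$, condition (14) follows from
$$S_b\ge Kd_b^2+(B-b+2)\ell,\qquad b\le B_0.\tag{20}$$

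If $B/2<b\le B_0$, then $d_b>2d_0$ and $B-b+2\le d_b$. By (19),
$$S_b\ge g\ell\sum_{d=d_0+1}^{d_b}d\ge g\ell d_b^2/4,$$
which gives (20).

If $b\le B/2$, then (18) and (19) give
$$S_b=S_1+\sum_{j<b}(k_j-I_j)\ge\Delta+g\ell\sum_{d=d_0+1}^{d_b-1}d .$$
When $d_b\ge4d_0$, the last term is at least $g\ell d_b^2/5$, which exceeds $Kd_b^2$. Otherwise $Kd_b^2=O(\ell^4)=o(\Delta)$. As $(B+2)\ell=o(\Delta)$, (20) holds in both cases. Together with Step 1, this proves (ii). $\square$

It remains to find the distribution of $\mathcal J$. By (4) and (15), for $t\in T_b$,
$$\mathbb E[w_1j_1(t)+w_2j_2(t)\mid\mathcal F_{t-1}]=w_1c_1(\theta(t))+w_2c_2(\theta(t))=C+O(h_b^2).\tag{21}$$
By (10), these conditional means sum to $nC+O(\Delta)$, whatever the schedule.

PROOF OF THE LOWER BOUND IN THEOREM 2.2. The summands of $\mathcal J$ are bounded. Since $\theta(t)\to0$ uniformly, their conditional variances converge uniformly to $\operatorname{Var}_{\pi^*}J$, which equals $V$ by Lemma 2.2(i). By (21) and the martingale central limit theorem [7], $(\mathcal J-nC)/\sqrt n$ converges in law to $N(0,V)$.

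Fix $\delta>0$ and choose $z$ with $gz=\sqrt V\,\Phi^{-1}(\varepsilon)-\delta$. By (11) and Proposition 3.1, the error probability averaged over codebooks is eventually less than $\varepsilon$. Hence $\log M^*(n,\varepsilon)\ge k$. Now use (11) and let $\delta\to0$. $\square$

PROOF OF THE LOWER BOUND IN THEOREM 2.1. We must enforce (2) and remove the energy fluctuations in (7). Both are done by discarding messages. Choose $z$ by
$$gz=\sqrt V\,\Phi^{-1}(\varepsilon)-K_0\Delta/\sqrt n,\tag{22}$$
where the constant $K_0$ is fixed below. We may take $z_0=1+\sqrt V|\Phi^{-1}(\varepsilon)|/g$, so the other constants do not depend on $K_0$.

*Step* 1: *Comparison with i.i.d. inputs.* For $t\in T_b$, put $\rho=\rho_*e^{-\theta_b^-}$ and write
$$U^-(t)=\sqrt Q\,\big(\rho X(t)/\sqrt P+\sqrt{1-\rho^2}\,H(t)\big),$$
where $H(t)$ is standard normal and independent of $X(t)$. Define $U^\circ(t)$ by the same formula with $\rho_*$ in place of $\rho$. The pairs $(X(t),U^\circ(t))$ are i.i.d. with law $\pi^*$, and they are functions of the codebook alone. Let $J^\circ(t)$ and $\xi^\circ(t)$ be the values of $J$ and $\xi$ for these inputs and the actual noises.

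Given $\mathcal F_{t-1}$, the $L^2$ norm of $U(t)-U^\circ(t)$ is $O(\sqrt{h_b})$. Each $\imath_i^\theta$ is a quadratic polynomial in $(X,U,Z_1,Z_2)$, with coefficients smooth in $\theta$. Hence
$$U(t)^2-U^\circ(t)^2\qquad\text{and}\qquad w_1j_1(t)+w_2j_2(t)-J^\circ(t)$$
are, conditionally, quadratic polynomials in normal variables, with $L^2$ norm $O(\sqrt{h_b})$. The first has conditional mean zero. The second has conditional mean $O(h_b^2)$, by (21). Lemma A.1 and (10) show that, outside an event of probability $O(n^{-3})$,
$$\Big|\sum_t\big(U(t)^2-U^\circ(t)^2\big)\Big|\le KB\ell\le\Delta,\qquad \Big|\mathcal J-\sum_tJ^\circ(t)\Big|\le K\Delta.\tag{23}$$

*Step* 2: *Conditioning on the energies.* Let $E_m$ be the event that
$$nP-\Delta\le\sum_tX(t)^2\le nP,\qquad nQ-2\Delta\le\sum_tU^\circ(t)^2\le nQ-\Delta.$$
Since $\rho_*<1$, the vector $(X^2,(U^\circ)^2)$ has nonsingular covariance. For sums of i.i.d. vectors with nonsingular covariance and finite third moments, the normal approximation has error $O(n^{-1/2})$ uniformly over convex sets [3]. The normal approximation to $\mathbb P(E_m)$ is of order $\Delta^2/n$. Therefore $\mathbb P(E_m)\ge n^{-1/3}$.

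On $E_m$, the bounds (23) imply (2). With (7), they also give
$$\mathcal J\ge nC+\sum_t\xi^\circ(t)-K\Delta .$$
In view of (11) and (22), we can fix $K_0$ so large that $\mathcal J\ge k+\Delta$ whenever, in addition,
$$\sum_t\xi^\circ(t)\ge\sqrt{nV}\,\Phi^{-1}(\varepsilon)-\Delta.\tag{24}$$

Given the codebook, the $\xi^\circ(t)$ are independent and centered, with variances $v(X(t),U^\circ(t))$. The function $v$ is a quadratic polynomial. By Lemma A.1, except on a set of codebooks of probability $O(n^{-3})$, these variances sum to $nV+O(\sqrt{n\ell})$, and $X(t)^2+U^\circ(t)^2\le K\ell$ for all $t$. For the remaining codebooks, the Berry–Esseen theorem shows that (24) fails with probability at most
$$\Phi\big(\Phi^{-1}(\varepsilon)-\Delta/\sqrt{nV}\big)+O(\ell^{3/2}n^{-1/2})\le\varepsilon-2n^{-1/6}.$$

Now modify the relay so that it falls silent as soon as its next symbol would violate (2). This changes nothing when $E_m$, (23) and Proposition 3.1(i) hold. The exceptional events have total probability $O(n^{-2})$, and hence $O(n^{-5/3})$ given $E_m$. Writing $e(m)$ for the error probability of message $m$ given the codebook, we obtain
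$$\mathbb E[e(m)\mid E_m]\le\varepsilon-n^{-1/6}.$$

*Step* 3: *Selection of a code.* Let $\mathcal M$ be the set of messages $m$ for which $E_m$ occurs. It depends only on the codebook, and
$$\mathbb E\sum_{m\in\mathcal M}(\varepsilon-e(m))\ge e^k\,n^{-1/3}\,n^{-1/6}.$$
Choose a codebook for which the sum is at least $e^kn^{-1/2}$. Then $|\mathcal M|\ge e^kn^{-1/2}$, the average of $e(m)$ over $\mathcal M$ is below $\varepsilon$, and (2) always holds for messages in $\mathcal M$. So $\log M^*(n,\varepsilon)\ge k-\ell/2$. The bound follows from (11) and (22). $\square$

**4. The converse.** Throughout this section we consider an arbitrary $(n,M,\varepsilon)$ feedback code. Let $\mathcal D$ be the event that the destination decodes correctly. The first lemma is the usual change of measure across a cut.

LEMMA 4.1. *For probability densities $q_1(\cdot|u)$ and $q_2$, let*
$$L_1=\sum_t\log\frac{W_1(Y_1(t)|X(t))}{q_1(Y_1(t)|U(t))},\qquad L_2=\sum_t\log\frac{W_2(Y_2(t)|X(t),U(t))}{q_2(Y_2(t))}.$$
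*Then $\mathbb P(\mathcal D,\ L_i\le\log M-\gamma)\le e^{-\gamma}$ for $i=1,2$ and all $\gamma>0$.*

PROOF. Run the same code on an auxiliary channel. For $i=1$, draw $Y_1(t)$ from $q_1(\cdot|U(t))$, and then $Y_2(t)$ from $W$. Since $U(t)$ is a function of past outputs, all outputs are independent of the message. For $i=2$, draw $Y_2(t)$ from $q_2$, and then $Y_1(t)$ from its original conditional law given $(X(t),U(t),Y_2(t))$. The sequence $Y_2$ is again independent of the message.

In either case $\mathcal D$ has auxiliary probability at most $1/M$. On $\{L_i\le\log M-\gamma\}$, the true joint density of the message and outputs is at most $Me^{-\gamma}$ times the auxiliary one. $\square$

Thus successful decoding requires enough information across each cut, and hence in their weighted sum. The variance of this sum depends on the inputs, which may adapt to the noise. We show that on $\mathcal D$ it is nevertheless close to $nV$.

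PROOF OF THE UPPER BOUND IN THEOREM 2.1. Put $r=n^{3/5}$. We may assume $\log M\ge nC-r$, since otherwise there is nothing to prove.

*Step* 1: *The empirical moments.* By (2), the martingale sums $\sum_t\xi_i(t)$ have second moment $O(n)$. Apply Chebyshev's inequality, and Lemma 4.1 with the densities induced by $\pi^*$. This gives an event $\mathcal D'\subset\mathcal D$, of probability at least $1-\varepsilon-O(n^{-1/5})$, on which
$$\sum_t\imath_i^0(t)\ge\log M-\ell,\qquad\Big|\sum_t\xi_i(t)\Big|\le r,\qquad i=1,2.\tag{25}$$
Define
$$x=\sum_t(X(t)^2-P),\qquad u=\sum_t(U(t)^2-Q),\qquad y=\sum_t(X(t)U(t)-\beta Q).$$
By (6) and (25), on $\mathcal D'$,
$$x-2\beta y+\beta^2u\ge-Kr,\qquad x+2y+u\ge-Kr .$$
Add $\beta$ times the second inequality to the first. Since $x,u\le0$, this gives $x,u=O(r)$. The two inequalities then give $y=O(r)$. As $v$ is a constant plus a quadratic form,
$$\sum_tv(X(t),U(t))=nV+O(r)\qquad\text{on }\mathcal D'.\tag{26}$$
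Also, by (7), (25) and $x,u\le0$,
$$\sum_t\xi(t)\ge\log M-nC-\ell\qquad\text{on }\mathcal D'.\tag{27}$$

*Step* 2: *Brownian representation.* Realize $(Z_1(t),Z_2(t))$ as a fixed linear function of $\zeta(t)=R(t)-R(t-1)$, where $R$ is a standard planar Brownian motion independent of the message. Then
$$\xi(t)=a(t)\cdot\zeta(t)+\zeta(t)\cdot A\zeta(t)-\operatorname{tr}A,$$
where $A$ is a fixed symmetric matrix and $a(t)$ is a fixed linear function of $(X(t),U(t))$. By Itô's formula,
$$\xi(t)=\int_{t-1}^t\big[a(t)+2A(R(s)-R(t-1))\big]\cdot dR(s).$$

Thus $\sum_t\xi(t)$ is the terminal value of a continuous martingale. Let $\Theta$ be its total quadratic variation. Given the past, the contribution of $[t-1,t]$ to $\Theta$ has mean $v(X(t),U(t))$ and variance at most $K(1+|a(t)|^2)$. By (2),
$$\mathbb E\Big(\Theta-\sum_tv(X(t),U(t))\Big)^2\le Kn .$$
By (26), $|\Theta-nV|\le Kr$ on $\mathcal D'$, except with probability $O(n^{-1/5})$.

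By the Dambis–Dubins–Schwarz theorem [12], $\sum_t\xi(t)=\mathcal B(\Theta)$ for a standard Brownian motion $\mathcal B$, possibly on an enlarged space. The oscillation of $\mathcal B$ over $[nV-Kr,\,nV+Kr]$ exceeds $\sqrt r\,\ell$ with probability $O(n^{-1})$. So (27) yields
$$1-\varepsilon-O(n^{-1/5})\le\mathbb P\big(\mathcal B(nV)\ge\log M-nC-\ell-\sqrt r\,\ell\big).$$
Consequently $\log M\le nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+O(n^{3/10}\ell)$. $\square$

PROOF OF THE UPPER BOUND IN THEOREM 2.2. We may assume $\log M\ge nC-n^{3/4}$. Let $\hat\pi$ be the empirical law of $(X(t),U(t))_{t\le n}$. Apply Lemma 4.1, with $\gamma=n^{1/4}$, to the densities induced by $\pi^*$ and by each of the polynomially many possible values of $\hat\pi$. Except with probability $o(1)$, on $\mathcal D$ we have
$$\sum_t\imath_i^0(t)\ge\log M-n^{1/4},\qquad\sum_t\imath_i^{\hat\pi}(t)\ge\log M-n^{1/4},\qquad i=1,2.\tag{28}$$

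The number of occurrences of $(x,u,y_1,y_2)$ differs from $n\hat\pi(x,u)W_1(y_1|x)W(y_2|y_1,u)$ by a martingale sum of second moment at most $n$. Where this product is positive, $|\imath_i^{\hat\pi}|\le K\ell$. Where it is zero, the quadruple does not occur. Hence $n^{-1}\sum_t\imath_i^{\hat\pi}(t)-c_i(\hat\pi)\to0$ in probability. By (28), continuity of $c_i$ and uniqueness of $\pi^*$,
$$\mathbb P(\mathcal D,\ \|\hat\pi-\pi^*\|>\eta)\to0\qquad\text{for every }\eta>0.\tag{29}$$

By Lemma 2.2(i), $S(t)=\sum_{s\le t}(J(s)-C)$ is a martingale with bounded increments. Its predictable quadratic variation is $\sum_{s\le t}v(X(s),U(s))$. If $V=0$, then $S\equiv0$, because $\pi^*$ has full support, and (28) gives the bound.

Suppose $V>0$. Continue the process after time $n$ using a fixed input pair with $v>0$. For $\delta\in(0,1)$, let $\sigma_\pm$ be the first time that the quadratic variation reaches $(1\pm\delta)nV$. By (29), $\sigma_-\le n\le\sigma_+$ on $\mathcal D$, except with probability $o(1)$.

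By the martingale central limit theorem, $S(\sigma_-)/\sqrt n$ converges in law to $N(0,(1-\delta)V)$. By Doob's inequality, $S$ moves by more than $\delta^{1/4}\sqrt n$ during $[\sigma_-,\sigma_+]$ with probability at most $K\sqrt\delta$. Using (28),
$$1-\varepsilon\le\mathbb P\big(S(\sigma_-)\ge\log M-nC-n^{1/4}-\delta^{1/4}\sqrt n\big)+K\sqrt\delta+o(1).$$
Let $n\to\infty$ and then $\delta\to0$. $\square$

## APPENDIX

LEMMA A.1. *Let $\zeta_t$ be finitely many martingale differences with $\mathbb E[e^{|\zeta_t|/\sigma_t}\mid\mathcal F_{t-1}]\le2$, for constants $\sigma_t>0$. With probability at least $1-2n^{-4}$,*
$$\Big|\sum_t\zeta_t\Big|\le K\Big(\ell\sum_t\sigma_t^2\Big)^{1/2}+K\ell\max_t\sigma_t .$$
*The hypothesis holds with $\sigma_t=Kb_t$ if $|\zeta_t|\le b_t$. It also holds with $\sigma_t=Kb_t$ if, given $\mathcal F_{t-1}$, $\zeta_t$ is a polynomial of degree at most two in a fixed number of standard normal variables, with $L^2$ norm at most $b_t$.*

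PROOF. This is Bernstein's inequality. The hypothesis bounds the $p$th conditional absolute moment by $2\,p!\,\sigma_t^p$. Hence $\mathbb E[e^{\lambda\zeta_t}\mid\mathcal F_{t-1}]\le e^{4\lambda^2\sigma_t^2}$ for $|\lambda|\sigma_t\le1/2$, and the Chernoff bound applies. The last assertion follows from the equivalence of norms on the finite-dimensional space of such polynomials. $\square$

PROOF OF LEMMAS 2.1 AND 2.2. Put $h=\theta^+-\theta^-$.

*Finite model.* Discard output letters that never occur. Full support then makes $c_1,c_2$ smooth near $\pi^*$. For Lemma 2.1(i), let $U^+=U^-$ with probability $e^{-h}$, and otherwise draw $U^+$ afresh from $\pi_U^*$.

We have $c_1(\theta)=I(X;Y_1)-I_\theta(U;Y_1)$, where the first term does not depend on $\theta$. By convexity, $I_\theta(U;Y_1)\le e^{-\theta}I_0(U;Y_1)$ for $\theta\ge0$. Hence $g\ge I_0(U;Y_1)>0$.

Along the probability simplex, the gradient of $c_i$ at $\pi^*$ is the function $(x,u)\mapsto\mathbb E[\imath_i^0\mid x,u]$. Since $\pi^*$ is an interior maximizer in (3), no direction has a positive derivative for both $c_1$ and $c_2$. By separation, some convex combination of the two gradients is constant in $(x,u)$. Averaging under $\pi^*$ shows that the constant is $C$. The coefficients of this combination satisfy (4). Since $g>0$, this forces $w_2>0$ and $c_2'(0)\le0$, and both lemmas follow.

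*Gaussian model.* For Lemma 2.1(i), let $U^+$ be $e^{-h}U^-$ plus independent centered normal noise of variance $Q(1-e^{-2h})$.

Under $\pi^*$, $G_1$ is independent of $U$, and $c_i(0)=C$ says that $\mathbb EG_i^2=s_i-N_i=\alpha s_i$. Hence
$$\imath_i^0=C+\frac{(G_i+Z_i)^2}{2s_i}-\frac{Z_i^2}{2N_i},$$
which is (6). Differentiation gives $c_1'(0)=\beta^2Q/s_1$ and $c_2'(0)=-\beta Q/s_2$. Therefore
$$w_1=\frac{N_1}{N_1+\beta N_2},\qquad w_2=\frac{\beta N_2}{N_1+\beta N_2},\qquad\frac{\beta w_1}{s_1}=\frac{w_2}{s_2}.$$
By the last identity, the $XU$ terms cancel in $\sum_iw_iG_i^2/(2s_i)$. This gives (7).

Finally, $\mathbb EG_1G_2=\alpha s_1$ and $\mathbb EZ_1Z_2=N_1$. With $V_0=\alpha(1-\alpha)+\alpha^2/2=(1-e^{-4C})/2$, we obtain
$$\mathbb E\xi_1^2=\mathbb E\xi_2^2=V_0,\qquad\mathbb E\xi_1\xi_2=V_0N_1/N_2 .$$
So $V=\mathbb E\xi^2=V_0\big(1-2w_1w_2(1-N_1/N_2)\big)$, which is (8). $\square$

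PROOF OF PROPOSITION 2.1. Here $C=\frac12\log(1+P/N_1)$. Apply Lemma 4.1 with $q_1$ the $N(0,P+N_1)$ density. As in (6), $L_1$ is at most $nC$ plus a martingale sum of variance $O(n)$. Chebyshev's inequality gives the upper bound.

For the lower bound, let $c=\frac12\log(1+P/N_2)$ and $c'=\frac12\log(1+Q/(P+N_2))$. By hypothesis $c+c'>C$, so $c+\lambda c'>C$ for some $\lambda\in(0,1)$. Use slots of length $D_b=\lfloor(1-\lambda)\lambda^{b-1}n\rfloor$ for $b\le B$, where $B$ is now the last index with $D_B\ge\sqrt n$.

Fix a large $L$. Take independent i.i.d. normal codebooks for each node and slot, with the powers $P,Q$ multiplied by $1-L/\sqrt n$. Let $C_n=C-O(n^{-1/2})$ be the source–relay capacity at this power. For $b<B$, let $m_b$ take $\lfloor\exp(D_bC_n-2Lb\sqrt{D_b})\rfloor$ values. Since $\sum_bb\lambda^{b/2}<\infty$, the whole message has $nC-O(\sqrt n)$ nats.

The source sends $m_b$ in slot $b$, and the relay sends its estimate of $m_b$ in slot $b+1$. A node with no block to send uses a dummy random codeword. The destination decodes $m_b$ from slot $b$, with the relay's signal subtracted, together with slot $b+1$, where it treats the source's signal as noise. Both receivers compare information densities with the threshold $D_bC_n-Lb\sqrt{D_b}$.

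To bound the first error, supply both receivers with the correct earlier blocks. The information density of the true block then has mean at least $D_bC_n$ and variance $O(D_b)$. It misses the threshold with probability at most $K/(Lb)^2$, and a false value reaches the threshold with probability at most $e^{-Lb\sqrt{D_b}}$. Each node falls silent before it would violate (2), which happens with probability $O(L^{-2})$. The total error probability is $O(L^{-2})+o(1)$, and is below $\varepsilon$ for large $L$ and $n$. $\square$
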